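# Kolmogorov identity testing with one table of signed counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebeda and Tětek proved that identity to a known distribution can be tested under Kolmogorov distance with the optimal $O(\varepsilon^{-2}\log(1/\delta))$ samples and $O(\log^4(1/\varepsilon))$ words of memory. We give a short, self-contained proof using a different test. The test adds random signs into one fixed table of counters and rejects if some counter is large. It needs no batching, and its analysis has no case distinctions. A variant reduces the memory to $O(\log^2(1/\varepsilon)\log\log(1/\varepsilon))$ words.

## 1. Introduction

Let $D^*$ be a known distribution and $D$ an unknown distribution on the same totally ordered set, with distribution functions $F^*$ and $F$. Their Kolmogorov distance is
$$d_K(D,D^*)=\sup_x|F(x)-F^*(x)|.$$
An *$(\varepsilon,\delta)$-tester* reads independent samples from $D$ in one pass. It must accept if $D=D^*$ and reject if $d_K(D,D^*)\ge\varepsilon$, in each case with probability at least $1-\delta$. We may assume $\varepsilon,\delta\le 1/2$.

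We use the model of Lebeda and Tětek [LT]. A memory word holds a sample or a counter of size $O(\varepsilon^{-2}+\log(1/\delta))$. The quantiles of $D^*$ are available and are not charged to the memory.

**Previous results.** The classical Kolmogorov–Smirnov test uses the optimal $\Theta(\varepsilon^{-2}\log(1/\delta))$ samples but stores them all. Lall [La] and Cardoso and Galeno [CG] reduced the memory to about $1/\varepsilon$ words. The best previous result known to me is the following, and I know of no proof other than the original.

> **Theorem 1** (Lebeda and Tětek [LT])**.** For arbitrary $D^*$ and $D$, there is an $(\varepsilon,\delta)$-tester that uses $O(\varepsilon^{-2}\log(1/\delta))$ samples and $O(\log^4(1/\varepsilon))$ words.

**What is new.** The main contribution is a simpler proof of Theorem 1, given in full in Section 2. It uses only the inequalities of Markov, Chebyshev and Cauchy–Schwarz, plus Hoeffding's inequality for the final repetition. Section 3 compares it with the original.

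Section 4, which is not needed for Theorem 1, proves the following improvement. It answers the question in [LT] of whether the exponent 4 can be lowered.

> **Theorem 2.** Theorem 1 holds with $O(\log^2(1/\varepsilon)\log\log(4/\varepsilon))$ words.

**The idea and its sources.** As in [LT], a large Kolmogorov distance forces a noticeable discrepancy on one of $\Theta(1/\varepsilon)$ dyadic intervals. These intervals cannot each have a counter, so in [LT] they take turns, each batch receiving fresh samples. We instead let many intervals share a counter, and use random signs to stop their discrepancies from cancelling. A tester never needs to know which interval caused a counter to be large.

The dyadic decomposition with summable tolerances is taken from [LT]. Four-wise independent signs come from Alon, Matias and Szegedy [AMS]. Our table is a stripped-down CountSketch [CCF] on each dyadic level, a structure used for quantile estimation in [WLYC]. Random hashing has been used to test discrete distributions in small memory by Canonne and Yang [CY], building on [ACT].

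## 2. Proof of Theorem 1

Put
$$L=\lceil\log_2(1/\varepsilon)\rceil+2,\qquad K=2^L,\qquad n=(100K)^2 .$$
Then $\varepsilon\ge 4/K$, $\;n=O(\varepsilon^{-2})$ and $n/K=100\sqrt n$.

### 2.1 Two standard preliminaries

**Rounding.** As in [LT], we remove atoms by breaking ties at random: attach an independent uniform tag from $[0,1]$ to each sample, and order the pairs lexicographically. Doing this to both distributions preserves equality and does not decrease $d_K$.

The quantiles of $D^*$ now cut the domain into consecutive cells $0,\dots,K-1$, each of $D^*$-mass $1/K$. Replace each sample by the index $Y$ of its cell. If $D=D^*$, then $Y$ is uniform.

For $x$ in cell $k$, we have $\Pr[Y<k]\le F(x)\le\Pr[Y<k+1]$ and $k/K\le F^*(x)\le (k+1)/K$. So rounding reduces the distance by at most $1/K$, and $d_K(D,D^*)\ge\varepsilon$ implies
$$\bigl|\Pr[Y<k]-k/K\bigr|\ge 3/K\quad\text{for some }0<k<K. \tag{1}$$

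**Signs.** Choose a uniformly random polynomial $P$ of degree at most 3 over the field with $K$ elements, whose elements we write as $L$-bit integers. Let $\sigma_i=(-1)^{\text{last bit of }P(i)}$. The signs $\sigma_0,\dots,\sigma_{K-1}$ are unbiased and four-wise independent, and can be evaluated in $O(1)$ words.

For fixed reals $a_i$, not all zero, let $Z=\sum_i\sigma_ia_i$ and $s=(\sum_i a_i^2)^{1/2}$. Then
$$\Pr\bigl[|Z|\ge s/2\bigr]\ge 3/16. \tag{2}$$
This is the Paley–Zygmund argument. Expanding gives $\mathbb EZ^2=s^2$ and $\mathbb EZ^4\le 3s^4$, so by Cauchy–Schwarz,
$$\tfrac34s^2\le\mathbb E\bigl[Z^2\,\mathbf 1_{|Z|\ge s/2}\bigr]\le\sqrt{3s^4\Pr[|Z|\ge s/2]}.$$

### 2.2 The test

Read $n$ samples. For $1\le j\le L$ and $0\le i<2^j$, the *dyadic interval* $(j,i)$ of *level* $j$ consists of the cells whose $L$-bit index begins with the $j$-bit number $i$. Its *excess* is
$$z_{j,i}=\#\{\text{samples in }(j,i)\}-n2^{-j}.$$

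> **Test.** For $1\le j\le L$ and $0\le r<j^3$, compute
> $$C_{j,r}=\sum_{\substack{0\le i<2^j\\ i\equiv r\ (\mathrm{mod}\ j^3)}}\sigma_i\,z_{j,i}.$$
> Reject if and only if $|C_{j,r}|\ge\tau_j:=20\sqrt n\,j^{-5/4}$ for some $j,r$.

To do this in one pass, start $C_{j,r}$ at the integer $-n2^{-j}\sum_{i\equiv r}\sigma_i$. For each sample and each $j$, let $i$ be the first $j$ bits of $Y$, and add $\sigma_i$ to $C_{j,\,i\bmod j^3}$. There are at most $L^4$ counters, each of absolute value at most $2n$. The test therefore uses $O(L^4)$ words.

The exponent $5/4$ is chosen to lie between $1$ and $3/2$. This makes the thresholds summable while keeping them above the noise in a level-$j$ counter, which is $O(\sqrt n\,j^{-3/2})$ when $D=D^*$.

### 2.3 Analysis

**Claim A.** *If $D=D^*$, the test rejects with probability less than $10^{-5}$.*

*Proof.* Fix the signs. Then $C_{j,r}$ is a sum of $n$ independent copies of $W-\mathbb EW$, where $W\in\{0,\pm1\}$ is the contribution of one sample. Since $j^3\le4\cdot2^j$ for every positive integer $j$,
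$$\mathbb EW^2\le\lceil 2^j/j^3\rceil\,2^{-j}\le 5/j^3 .$$
Take $\lambda=\pm j^{3/2}/\sqrt n$, so that $|\lambda|\le1$. The inequality $e^u\le1+u+u^2$ for $|u|\le1$ gives
$$\mathbb Ee^{\lambda W}\le 1+\lambda\,\mathbb EW+5/n\le e^{\lambda\mathbb EW+5/n}.$$
Hence $\mathbb Ee^{\lambda C_{j,r}}\le e^5$. By Markov's inequality and $j^{1/4}\ge1+\frac14\ln j$,
$$\Pr\bigl[|C_{j,r}|\ge\tau_j\bigr]\le 2e^{5-20j^{1/4}}\le 2e^{-15}j^{-5}.$$
The sum over all counters is at most $2e^{-15}\sum_{j\ge1}j^{-2}<10^{-5}$. ∎

**Claim B.** *If $d_K(D,D^*)\ge\varepsilon$, the test rejects with probability at least $1/6$.*

*Proof.* Write $G(k)=\#\{\text{samples with }Y<k\}-nk/K$, and take $k$ from (1). Then $|\mathbb EG(k)|\ge300\sqrt n$ and $\operatorname{Var}G(k)\le n$. By Chebyshev's inequality, with probability at least $1-10^{-4}$,
$$|G(k)|\ge200\sqrt n. \tag{3}$$
Fix samples satisfying (3). The signs are independent of the samples, so their distribution is unchanged.

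The binary expansion of $k$ partitions $\{0,\dots,k-1\}$ into dyadic intervals, at most one per level, and $G(k)$ is the sum of their excesses. Since $\sum_{j\ge1} j^{-5/4}<5$, we have $\sum_j2\tau_j<200\sqrt n$. So one of these intervals has $|z_{j,i}|\ge2\tau_j$.

The counter $C_{j,\,i\bmod j^3}$ is thus a signed sum as in (2), with $s\ge 2\tau_j$. Its absolute value is at least $\tau_j$ with probability at least $3/16$. Finally, $(1-10^{-4})\cdot\frac3{16}>\frac16$. ∎

**Repetition.** Run the test $R=\lceil80\ln(1/\delta)\rceil$ times with fresh samples and signs, reusing the memory. Reject if at least $R/12$ runs reject.

By Hoeffding's inequality, the fraction of successes in $R$ independent trials deviates from its mean by at least $\gamma$ in a given direction with probability at most $e^{-2\gamma^2R}$. By Claims A and B, an error requires such a deviation with $\gamma=0.08$. So the error probability is at most $e^{-0.0128R}\le\delta$.

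The tester uses $nR=O(\varepsilon^{-2}\log(1/\delta))$ samples and $O(\log^4(1/\varepsilon))$ words. This proves Theorem 1. ∎

## 3. Comparison with the original proof

Most of the work in [LT] comes from dividing the samples among batches of intervals. Here every interval sees every sample, and that work disappears.

| | Lebeda and Tětek | Section 2 |
|---|---|---|
| Algorithm | $L$ parallel subroutines, each with its own schedule of batches | One fixed table, inspected once |
| Parameters | Batch length is a minimum of two terms; tolerance is a maximum of two terms | One sample size and one threshold formula |
| $D=D^*$ | Union bound over $\Theta(1/\varepsilon)$ intervals, computed separately in two regimes | One estimate, summed over the counters |
| $D$ far from $D^*$ | Binomial monotonicity and a Chernoff bound for each sign of the discrepancy, then two regimes | Chebyshev at one point, pigeonhole, and (2) |
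| Sample count | Summed over batches, in two cases | $n$ by definition |

Sharing the samples also lets Claim B apply the pigeonhole principle to the *observed* excesses rather than to the true probabilities. We therefore need no concentration bound for the dyadic intervals under the unknown distribution.

The one added ingredient is (2). It costs $4L$ random bits per run, whereas the test in [LT] is deterministic for continuous distributions.

## 4. Proof of Theorem 2

To save more memory, we let different levels share a counter too. Keep $L,K,n$ and $G$ as above.

In this section only, we use the Dvoretzky–Kiefer–Wolfowitz inequality with Massart's constant [DKW, Ma]. It states that the empirical distribution function $F_n$ of $n$ independent samples from any distribution function $F$ on $\mathbb R$ satisfies
$$\Pr\bigl[\sqrt n\,\sup\nolimits_x|F_n(x)-F(x)|\ge t\bigr]\le2e^{-2t^2}\qquad(t>0).$$

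**The test.** Let $M$ be the least power of two with $M\ge\min(K,L^2\log_2L)$. Split the cells into $M$ equal consecutive *blocks*.

For a dyadic interval $I$ with at least two cells, let $w_I$ be the number of samples in its left half minus the number in its right half. There are fewer than $K$ such intervals, so Section 2.1 supplies four-wise independent signs $\sigma_I$ for them. For each block $B$, store its number of samples and the counter
$$H_B=\sum_{I\subseteq B}\sigma_Iw_I .$$
A sample in $B$ updates $H_B$ by adding $\pm\sigma_I$ for each such $I\subseteq B$ that contains it. The block counts determine $G$ at the block boundaries.

Reject if $|G|\ge100\sqrt n$ at some block boundary, or if some $|H_B|\ge100\sqrt{n/L}$. This takes $O(M)=O(L^2\log L)$ words. It suffices to prove Claims A and B for this test and then repeat it as before.

**Proof of Claim A.** The block boundaries cause rejection with probability at most $2e^{-20000}$, by the inequality just quoted. If $M=K$, every $H_B$ is zero and we are done. Otherwise $L^2\log_2L\le M<2L^3$.

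Fix the signs. A sample lands in $B$ with probability $1/M$. It then adds at most $L$ terms $\pm1$ to $H_B$, one for each remaining bit of $Y$. Each term is unbiased given the earlier bits, so these terms are independent fair signs. Using $\cosh\lambda\le e^{\lambda^2/2}$, we get, whenever $L\lambda^2\le1$,
$$\mathbb Ee^{\lambda H_B}\le\Bigl(1+\frac{e^{L\lambda^2/2}-1}{M}\Bigr)^n\le e^{nL\lambda^2/M}.$$
Take $\lambda=\pm\sqrt{M\log_2L/(nL)}$, for which $L\lambda^2\le K^2/n\le1$. Markov's inequality gives
$$\Pr\bigl[|H_B|\ge100\sqrt{n/L}\bigr]\le2\exp\Bigl(\log_2L-\frac{100\sqrt{M\log_2L}}{L}\Bigr)\le2L^{-99}.$$
The total rejection probability is at most $2e^{-20000}+4L^{-96}<10^{-5}$.

**Proof of Claim B.** Fix samples satisfying (3), and let $B$ be the block containing cell $k$. We may assume that $|G|<100\sqrt n$ at both boundaries of $B$, since otherwise the test rejects.

For a dyadic interval $I=\{a,\dots,b-1\}$ with at least two cells, the definitions give
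$$G\Bigl(\frac{a+b}2\Bigr)=\frac{G(a)+G(b)+w_I}{2}.$$
(This is the midpoint identity behind the Faber–Schauder expansion.) So passing from $I$ to either half increases $\max(|G(a)|,|G(b)|)$ by at most $|w_I|/2$.

Descend from $B$ to the single cell $k$, in at most $L$ steps. By (3), this maximum grows by at least $100\sqrt n$, so $\sum|w_I|\ge200\sqrt n$ along the path. By Cauchy–Schwarz,
$$\Bigl(\sum_{I\subseteq B}w_I^2\Bigr)^{1/2}\ge200\sqrt{n/L}.$$
By (2), the test rejects with probability at least $3/16$ over the signs, and hence with probability at least $1/6$ overall. This proves Theorem 2. ∎
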